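# A SHORT CLASSIFICATION OF THE IRREDUCIBLE REPRESENTATIONS OF $\mathcal U(SU(2))_q$ AT ROOTS OF UNITY

Claude

*Autonomous unpublished manuscript*

*Abstract:* We give a short proof of the Roche–Arnaudon classification of the finite dimensional irreducible representations of $\mathcal U(SU(2))_q$, for $q$ a primitive $m$-th root of unity. The representations with no classical analogue are treated by diagonalising $J^-$ instead of $q^{H/2}$. The proof needs neither the centrality of $(J^\pm)^m$ nor any commutation formula for powers of the generators.

## I. Introduction

The algebra $\mathcal U(SU(2))_q$ arose in the study of the Yang–Baxter equation [Sklyanin]. For generic $q$ its finite dimensional representations resemble those of $SU(2)$ [Rosso, Lusztig]. At roots of unity new ones appear, and these were classified in [Roche–Arnaudon].

Let $q$ have order $m\ge 3$, and put $\ell=m$ for odd $m$ and $\ell=m/2$ for even $m$. We prove the following.

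+ The dimensions of the irreducible representations are exactly $1,2,\dots,\ell$ and $m$.
+ Those on which $J^+$ and $J^-$ are nilpotent are highest weight representations. There are four in each dimension $N<\ell$, and a one-parameter family in dimension $\ell$.
+ All the others have dimension $m$. They depend on three complex parameters and generically have no highest weight vector.

We obtain an explicit list in which each representation occurs once.

The classification has been reworked several times, mostly for the subalgebra generated by $q^{\pm H}$ and $J^\pm$ [De Concini–Kac, Arnaudon, Kassel, Jantzen]. It also follows from more general theories [Jordan, Drozd–Guzner–Ovsienko]. The shortest direct arguments we know are in [Kassel, VI.5], for the bound on the dimension, and [Jantzen, 2.11–2.13], for the list. Both compute $[J^+,(J^-)^p]$ by induction and deduce that suitable powers of $J^\pm$ are central. They then follow a weight vector, with separate arguments for the periodic modules ($J^\pm$ both invertible) and the semi-periodic ones (only one invertible).

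These steps can all be dropped. If $J^-$ has a non-zero eigenvalue, the orbit of an eigenvector under $q^{H/2}$ spans an $m$-dimensional space $W$ with $J^-W=W$. Then $J^+W=J^+J^-W\subset W$, because $J^+J^-$ acts as a function of $q^{H/2}$. This one inclusion bounds the dimension and identifies the periodic and semi-periodic modules together, for either parity of $m$. Their irreducibility and their isomorphisms are read off from the spectrum of $J^-$. We assume only Schur's lemma and linear algebra.

The ingredients are known, and what we offer is the shorter route through them. The Casimir element is used to compute $J^+$ in [Kassel, Arnaudon]. The distinction between nilpotent and invertible generators appears in [Jordan, Jantzen]. The clock and shift matrices of section IV go back to [Weyl]. For generic $q$, our formula for $J^+$ and the modules generated by an eigenvector of $J^-$ (Whittaker modules) can be found in [Xia–Hu]. Section III is the classical $sl_2$ argument.

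Section II introduces the Casimir element. Section III treats the nilpotent modules and section IV the others, which completes the proof. Section V translates the result into the bases of [Roche–Arnaudon] and corrects three details of their statement.

## II. Preliminaries

Write $K=q^{H/2}$. The algebra $\mathcal U(SU(2))_q$ is generated over $\mathbf C$ by $K,K^{-1},J^+,J^-$, with

$$KJ^\pm=q^{\pm1}J^\pm K,\qquad [J^+,J^-]=\frac{K^2-K^{-2}}{q-q^{-1}}. \tag{1}$$

As in [Roche–Arnaudon], all modules are finite dimensional. A highest weight module is one generated by an eigenvector of $K$ that is killed by $J^+$. The substitution $J^+\leftrightarrow J^-$, $K\mapsto K^{-1}$ preserves (1). We write $M^\theta$ for the module $M$ twisted by this involution.

Fix a logarithm of $q$ and put

$$(t)_q=\frac{q^t-q^{-t}}{q-q^{-1}},\qquad g(x)=\frac{qx^2+q^{-1}x^{-2}}{(q-q^{-1})^2}.$$

Expanding both sides shows that, for $p\in\mathbf Z$,

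$$g(x)-g(q^{-p}x)=(p)_q\,\frac{q^{1-p}x^2-q^{p-1}x^{-2}}{q-q^{-1}}. \tag{2}$$

**Lemma 1:** *On every simple module there is a scalar $c$ such that*

$$J^-J^+=c-g(K),\qquad J^+J^-=c-g(q^{-1}K). \tag{3}$$

*Conversely, (3) implies the commutator relation in (1).*

**Proof:** By (2) with $p=1$, the commutator relation says that

$$J^-J^++g(K)=J^+J^-+g(q^{-1}K).$$

This gives the converse. Call this element $C$. It commutes with $K$, and

$$J^+C=J^+\big(J^-J^++g(K)\big)=\big(J^+J^-+g(q^{-1}K)\big)J^+=CJ^+,$$

$$J^-C=J^-\big(J^+J^-+g(q^{-1}K)\big)=\big(J^-J^++g(K)\big)J^-=CJ^-.$$

By Schur's lemma, $C$ acts on a simple module as a scalar $c$. ∎

## III. Classification of nilpotent simple modules

For $\lambda\in\mathbf C^\star$ put $c_p=g(\lambda)-g(q^{-p}\lambda)$. By (2), $c_p=0$ if and only if $q^{2p}=1$ or $\lambda^4=q^{2p-2}$. Since $q^2$ has order $\ell$, there is a least $N\geq1$ with $c_N=0$, and $N\le\ell$. Define $L(\lambda)$ on a basis $v_0,\dots,v_{N-1}$ by

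$$Kv_p=\lambda q^{-p}v_p,\qquad J^-v_p=v_{p+1},\qquad J^+v_p=c_pv_{p-1}, \tag{4}$$

where $v_{-1}=v_N=0$.

**Theorem 1:**

a) *The $L(\lambda)$ are pairwise non-isomorphic simple highest weight modules.*

b) *Every simple module on which $J^+$ and $J^-$ are nilpotent is an $L(\lambda)$.*

c) *For $1\le N<\ell$, $L(\lambda)$ has dimension $N$ exactly when $\lambda=\omega q^{(N-1)/2}$ with $\omega^4=1$. For all other $\lambda$ it has dimension $\ell$.*

**Proof:** a) The relations with $K$ are clear. Since $c_0=c_N=0$, we have $J^-J^+v_p=c_pv_p$ and $J^+J^-v_p=c_{p+1}v_p$ for $0\le p<N$. This is (3) with $c=g(\lambda)$, so $L(\lambda)$ is a module.

The operator $J^+$ is nilpotent with kernel $\mathbf Cv_0$. Hence every non-zero submodule contains $v_0$, which generates $L(\lambda)$. The eigenvalue of $K$ on this kernel recovers $\lambda$.

b) The kernel of $J^+$ is non-zero and stable under $K$. Choose $v_0\ne0$ in it with $Kv_0=\lambda v_0$. Then (3) gives $c=g(\lambda)$. The vectors $v_p=(J^-)^pv_0$ satisfy $Kv_p=\lambda q^{-p}v_p$, so by (3)

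$$J^+v_p=J^+J^-v_{p-1}=c_pv_{p-1}\qquad(p\ge1).$$

Let $n$ be least with $v_n=0$. The vectors $v_0,\dots,v_{n-1}$ span a submodule, hence the whole module. They are independent, as one sees by applying powers of $J^-$ to a linear relation.

Taking $p=n$ above gives $c_n=0$. If $c_p=0$ for some $0<p<n$, then $v_p,\dots,v_{n-1}$ would span a proper submodule. So $n=N$ and the module is $L(\lambda)$.

c) For $1\le p<\ell$, $c_p$ vanishes exactly when $\lambda^4=q^{2p-2}$, and these values of $q^{2p-2}$ are distinct. ∎

## IV. Classification of the remaining simple modules

For $a,z\in\mathbf C^\star$ and $c\in\mathbf C$, define $P(a,z,c)$ on a basis $w_0,\dots,w_{m-1}$ by

$$J^-w_j=aq^jw_j,\qquad Kw_j=w_{j+1},\qquad J^+=\big(c-g(q^{-1}K)\big)(J^-)^{-1}, \tag{5}$$

where $w_m=zw_0$.

**Theorem 2:**

a) *Each $P(a,z,c)$ is a simple module.*

b) *Every simple module on which $J^-$ is not nilpotent is a $P(a,z,c)$.*

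c) *The triple $(a^m,z,c)$ is a complete isomorphism invariant of $P(a,z,c)$.*

d) *If $c=g(\lambda)$ for some $m$-th root $\lambda$ of $z$, then $P(a,z,c)$ is a highest weight module. Otherwise $J^+$ is invertible on it, so it is not a highest weight module.*

**Proof:** a) We have $J^-K=qKJ^-$ on each $w_j$, and hence $KJ^+=qJ^+K$. The second equation of (3) holds by the definition of $J^+$, and conjugating it by $J^-$ gives the first. So (5) defines a module.

A non-zero submodule contains an eigenvector of $J^-$. The eigenvalues $aq^j$ are distinct, so it contains some $w_j$. Applying $K$, it contains them all.

b) By (1), $K^m$ is central, so it acts as a scalar $z\neq0$. Let $a$ be any non-zero eigenvalue of $J^-$, let $w_0$ be an eigenvector for it, and put $w_j=K^jw_0$. Then $J^-w_j=aq^jw_j$ and $w_m=zw_0$. So $w_0,\dots,w_{m-1}$ are independent, and their span $W$ satisfies $KW=W=J^-W$. By (3),

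$$J^+W=J^+J^-W=\big(c-g(q^{-1}K)\big)W\subset W .$$

Thus $W$ is the whole module, and (3) gives the formula for $J^+$ in (5).

c) The scalars $a^m,z,c$ are the values of $(J^-)^m,K^m,C$, so they are invariants. Conversely, every $m$-th root $a'$ of $a^m$ is an eigenvalue of $J^-$ on $P(a,z,c)$. Using $a'$ in the proof of b) gives $P(a,z,c)\cong P(a',z,c)$.

d) Since $J^-$ is invertible, (3) gives $\ker J^+=\ker(c-g(K))$. By (5), the eigenvalues of $K$ are the $m$ distinct $m$-th roots of $z$. The claim follows. ∎

**Theorem 3 (classification):** *Every simple module occurs exactly once in the following list, where $a$ is taken up to multiplication by powers of $q$:*

+ *$L(\lambda)$, for $\lambda\in\mathbf C^\star$;*
+ *$P(a,z,c)$, for $a,z\in\mathbf C^\star$ and $c\in\mathbf C$;*
+ *$P(a,z,c)^\theta$, for $a,z\in\mathbf C^\star$ and $c\in\{g(\lambda):\lambda^m=z\}$.*

*The dimensions that occur are $1,\dots,\ell$ and $m$, and every simple module of dimension less than $m$ is a highest weight module.*

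**Proof:** Theorems 1 and 2 cover every simple module $M$ except those on which $J^-$ is nilpotent and $J^+$ is not. In that case $M^\theta$ is a $P(a,z,c)$ on which $J^+$ is singular, so $M$ is in the third family.

The families are disjoint, since $J^-$ is invertible only on the second, and $J^+$ is invertible on the third but not on the first. The rest is contained in Theorems 1 and 2. ∎

## V. Irreducible representations in symmetric bases

The classification is now proved. This section only compares it with the formulas of [Roche–Arnaudon]. Write $\lambda=q^{\mu/2}$, so that (2) reads

$$g(\lambda)-g(q^{-p}\lambda)=(p)_q(\mu+1-p)_q .$$

In $L(\lambda)$ choose square roots $s_p$ of $c_p$ and put $u_p=v_p/(s_1\cdots s_p)$. Then

$$Ku_p=q^{\mu/2-p}u_p\quad(0\le p<N),\qquad J^-u_{p-1}=s_pu_p,\quad J^+u_p=s_pu_{p-1}\quad(0<p<N). \tag{6}$$

For $\lambda=\omega q^{(N-1)/2}$ we have $c_p=\omega^2(p)_q(N-p)_q$, and (6) is their formula (1). For $N=m/2$ it is their formula (2).

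Their $m$-dimensional module $M(\mu,\alpha,\beta)$ is given by (6) with $N=m$, together with

$$s_p^2=(p)_q(\mu+1-p)_q+\alpha\beta\neq0\quad(0<p<m),\qquad J^-u_{m-1}=\alpha u_0,\qquad J^+u_0=\beta u_{m-1}.$$

Put $s=s_1\cdots s_{m-1}$.

**Proposition 1:**

a) *The $M(\mu,\alpha,\beta)$ are exactly the simple modules of dimension $m$ on which $\ker J^+$ and $\ker J^-$ both have dimension at most one.*

b) *For $\alpha\ne0$, $M(\mu,\alpha,\beta)\cong M(\mu',\alpha',\beta')$ if and only if, for some $r\in\mathbf Z$,*

$$q^{\mu'/2}=q^{\mu/2+r},\qquad \alpha's'=\alpha s,\qquad \alpha\beta-\alpha'\beta'=(r)_q(\mu+r+1)_q .$$

**Proof:** a) The formulas for $M(\mu,\alpha,\beta)$ satisfy the relations with $K$, and they satisfy (3) with $c=g(\lambda)+\alpha\beta$. The weights are distinct and the $s_p$ are non-zero, so the module is simple and both kernels have dimension at most one.

For the converse we go through Theorem 3. An $L(\lambda)$ of dimension $m$ is $M(\mu,0,0)$.

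On $P(a,z,c)$, the condition $\dim\ker J^+\le1$ means that at most one $m$-th root $\lambda$ of $z$ has $g(\lambda)=c$. Take that root if it exists, and any root otherwise. Let $v_0$ be an eigenvector of $K$ for $\lambda$, and put $v_p=(J^-)^pv_0$ and $c_p=c-g(q^{-p}\lambda)$. Then $v_0,\dots,v_{m-1}$ is a basis, $v_m=a^mv_0$, and $J^+v_p=c_pv_{p-1}$ for $1\le p\le m$. Since $c_1\cdots c_{m-1}\neq0$, the rescaling used for (6) gives $M(\mu,a^m/s,\,c_0s/a^m)$.

Finally, reversing the basis turns $M(\mu,\alpha,\beta)^\theta$ into $M(-\mu-2,\beta,\alpha)$, with $s_p$ replaced by $s_{m-p}$. This covers the third family.

b) On $M(\mu,\alpha,\beta)$ the values of $(J^-)^m$, $K^m$, $C$ are $\alpha s$, $\lambda^m$, $g(\lambda)+\alpha\beta$. Apply Theorem 2 b), c), and use $g(q^r\lambda)-g(\lambda)=(r)_q(\mu+r+1)_q$. ∎

Three details of the original statement therefore need amending.

+ In dimension $m/2$, the values $\lambda=\omega q^{(N-1)/2}$ with $N<m/2$ must be excluded.
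+ The family $M(\mu,\alpha,\beta)$ omits the modules on which $\ker J^+$ or $\ker J^-$ has dimension at least two. An example for every $m$ is $P(a,1,g(1))$, since $g(1)=g(q^{-1})$. Such modules are included in [Arnaudon].
+ The printed isomorphism criterion has $(2r)_q(\mu+2r+1)_q$ in place of $(r)_q(\mu+r+1)_q$. It also uses the ratio $\alpha/\beta$, which determines $\alpha s$ only up to sign.

The omitted modules are never unitary. Suppose that $K$ is unitary and $J^+=(J^-)^\dagger$ on a simple module. Then $J^+$ and $J^-$ have the same rank, so the module is an $L(\lambda)$ or a $P(a,z,c)$ with $J^+$ invertible. The $v_p$ are orthogonal and $\|v_p\|^2=c_p\|v_{p-1}\|^2$. Taking $\|v_0\|=1$ and $s_p>0$ makes the $u_p$ orthonormal. So the module has the form (6) with $\mu$ real, and $\beta=\bar\alpha$ in the periodic case. These are the representations that Roche and Arnaudon identify with those of [Sklyanin].

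## VI. Conclusion

The classification rests on the two equations (3) and on one alternative: either $J^+$ and $J^-$ are both nilpotent, or one of them has a non-zero eigenvalue.

The same proof covers the case where $q$ is not a root of unity. A non-zero eigenvalue $a$ of $J^\pm$ would then produce infinitely many eigenvalues $aq^j$, so both operators are nilpotent. Section III then gives exactly the modules $L(\omega q^{(N-1)/2})$ with $N\ge1$ and $\omega^4=1$, as in [Rosso, Lusztig].

The method does not address two further problems:

- Indecomposable modules, on which $C$ need not be a scalar.
- Quantum groups of higher rank, where the products $J_i^+J_i^-$ need not act as functions of the Cartan generators.
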